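# Sharp toughness of Delaunay graphs of every order, and a counterexample to the blocking conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillencourt proved that planar Delaunay triangulations are 1-tough. Biniaz gave a short proof and showed that at least $n$ points are needed to block an $n$-point Delaunay triangulation. We strengthen both results. First, splitting an order-$k$ Delaunay graph into $c\ge3$ components requires deleting at least $(k+1)(c-1)+1$ vertices, in every dimension. This bound is attained in the plane for all $k$ and $c$. Second, we construct sets of $15m$ points in convex position that need at least $16m$ blocking points. This disproves the conjecture of Aichholzer et al. that $n$ points always suffice in convex position.

## 1. Previous and new results

Balls and disks are open. A ball passes *through* a point if the point is on its boundary. A planar set is in *general position* if no three of its points are collinear and no four are cocircular.

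### Toughness

For a finite set $V\subset\mathbb R^d$ and an integer $k\ge0$, the *order-$k$ Delaunay graph* $DG_k(V)$ joins $p,q\in V$ if some ball through $p$ and $q$ contains at most $k$ points of $V$. For generic $V$, the graph $DG_0(V)$ is the graph of the Delaunay triangulation. A graph $G$ is *$t$-tough* if $|S|\ge tc$ whenever $G-S$ has $c\ge2$ components.

Dillencourt [7] proved that Delaunay triangulations of planar sets in general position are 1-tough, and that so are the graphs of 3-polytopes inscribed in a sphere. Biniaz [5] gave a short proof of the first statement. For higher orders in the plane, $DG_k$ is known to be $(k+1)$-connected [6] and $DG_{10}$ to be Hamiltonian [10]. Abellanas et al. [1] conjectured that $DG_1$ is Hamiltonian. I know of no earlier toughness bound that grows with $k$.

In higher dimensions, Grünbaum and Jucovič [9] proved that an independent set in the graph of an inscribed polytope contains at most half of the vertices. Padrol and Ziegler [11, §2] noted that 1-toughness had not been extended to higher dimensions.

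**Theorem 1.** *Let $d\ge2$ and $k\ge0$, and let $V\subset\mathbb R^d$ be a finite set with no three points collinear. If $DG_k(V)-S$ has $c\ge2$ components, then*
$$
|S|\ \ge\ \begin{cases}2k+2,& c=2,\\ (k+1)(c-1)+1,& c\ge3.\end{cases}
$$
*For every $k$ and $c$, equality is attained by a planar set in general position. In particular, $DG_k(V)$ is $(1+2k/3)$-tough, and this constant is best possible.*

The case $d=2$, $k=0$ is Dillencourt's theorem. Section 2.4 gives consequences for independent sets, matchings, 2-factors and inscribed polytopes.

### Blocking

A set $Q$ *blocks* a planar set $P$ if every disk through two points of $P$ contains a point of $Q$. For disjoint $P$ and $Q$, this is equivalent to the usual condition that no two points of $P$ are adjacent in $DG_0(P\cup Q)$; see Lemma 3.

Aronov, Dulieu and Hurtado [4] introduced the problem. The best known upper bounds are due to Aichholzer et al. [2]: for $n$ points in general position, $3n/2$ blocking points suffice, and in convex position $5n/4$ suffice. They conjectured that $n$ points are necessary and sufficient in convex position.

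Biniaz [5] proved that $n$ points are always necessary. Aichholzer et al. [3] showed that $5n/4-O(1)$ points can be necessary if the blocking points are required to lie outside the convex hull. For the unrestricted problem, they reported unsuccessful attempts to find any set needing more than $n$ points. To my knowledge $n$ has remained the best lower bound, even without convexity.

**Theorem 2.** *For every $m\ge1$ there is a set of $15m$ points, in convex and general position, that cannot be blocked by fewer than $16m$ points.*

The blocking points may lie anywhere in the plane. Adding points to $P$ cannot make blocking easier, so the worst-case lower bound for $n$ points is at least $16\lfloor n/15\rfloor$. The conjecture therefore fails by a linear amount. The gap to the upper bounds of [2] remains open.

The proofs of the two theorems are independent.

## 2. Toughness

### 2.1 Two lemmas

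The first lemma adapts the shrinking argument of Biniaz [5]. The idea of choosing one representative from each component, used in §2.2, is also his.

**Lemma 3.** *Let $S\subseteq V$ and $p,q\in V\setminus S$. If a ball $D$ through $p$ and $q$ contains at most $k$ points of $S$, then $p$ and $q$ lie in the same component of $DG_k(V)-S$.*

*Proof.* Use induction on $|D\cap(V\setminus S)|$. If this number is zero, then $pq$ is an edge. Otherwise take $v\in D\cap(V\setminus S)$. Shrink $D$ by a homothety centered at $p$ until it passes through $v$. The resulting ball lies in $D$ and does not contain $v$. By induction, $p$ and $v$ lie in the same component. The same holds for $q$ and $v$. ∎

Let $P\subset\mathbb R^d$ be finite and nonempty. A *flag* is a pair $(p,u)$, where $p\in P$ and $u$ is a unit vector with $(q-p)\cdot u>0$ for some $q\in P$. Let $D(p,u)$ be the largest ball through $p$ that has inner normal $u$ at $p$ and contains no point of $P$. It passes through a second point of $P$.

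We measure sets of flags by giving each $p\in P$ its own copy of the unit sphere, with surface measure normalized to 1. The directions excluded at $p$ form the normal cone of $\operatorname{conv}P$ at $p$. These cones partition the sphere up to a null set. Hence
$$
\text{the set of all flags has measure } |P|-1. \tag{1}
$$

Counting angles is the classical tool in this subject; it goes back to Steinitz (see [7, 9, 11]). The new ingredient is the following bound for a single point, which lets us count with multiplicity.

**Lemma 4.** *For every $x\in\mathbb R^d$, the set of flags $(p,u)$ with $x\in D(p,u)$ has measure at most 1. Its measure is less than 1 if $x\notin\operatorname{conv}P$.*

*Proof.* The set is empty if $x\in P$. So assume $x=0\notin P$. Write $q^*=q/|q|^2$ and put $Z=\{q^*:q\in P\}\cup\{0\}$. For $w\in Z$ let
$$
\mathcal N(w)=\{\nu:\ |\nu|=1,\ \nu\cdot(w'-w)\le0\text{ for all }w'\in Z\}.
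$$
These sets partition the unit sphere up to a null set.

Suppose $0\in D(p,u)$. Let this ball have radius $r$ and center $z=p+ru$. Then
$$
\mu:=r^2-|z|^2=-|p|^2-2r\,u\cdot p>0,
$$
so the function $g(w)=\mu|w|^2+2z\cdot w$ is convex.

For $q\in P$, the inequality $|q-z|\ge r$ is equivalent to $g(q^*)\le1$, with equality for $q=p$. Also $g(0)=0$. Thus $p^*$ maximizes $g$ on $Z$. By convexity, $\nabla g(p^*)\cdot(w-p^*)\le0$ for all $w\in Z$. Moreover,
$$
\tfrac12\nabla g(p^*)=\mu p^*+z=r\Bigl(u-2\,\frac{u\cdot p}{|p|^2}\,p\Bigr)=r\,\sigma_p(u),
$$
where $\sigma_p$ is the reflection in $p^\perp$. Hence $\sigma_p(u)\in\mathcal N(p^*)$.

Each $\sigma_p$ preserves measure. So the flags in question have measure at most
$$
\sum_{p\in P}|\mathcal N(p^*)|=1-|\mathcal N(0)|.
$$
If $0\notin\operatorname{conv}P$, then a nonempty open set of directions $\nu$ satisfies $\nu\cdot q<0$ for all $q\in P$. In that case $|\mathcal N(0)|>0$. ∎

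### 2.2 The lower bound in Theorem 1

Let $P$ consist of one vertex from each of the $c$ components. By Lemma 3,
$$
\text{every ball through two points of $P$ contains at least $k+1$ points of $S$.} \tag{2}
$$

Take an edge $pq$ of $\operatorname{conv}P$; if $c=2$, take the whole segment. Since no three points of $V$ are collinear, some supporting hyperplane $H$ of $\operatorname{conv}P$ contains $p$, $q$ and no other point of $V$.

Consider balls through $p$ and $q$ whose centers move away from the midpoint of $pq$ along the outer normal of $H$. Eventually they contain only those points of $V$ that lie strictly on the outer side. By (2), at least $k+1$ points of $S$ lie on that side, and these points are outside $\operatorname{conv}P$. If $c=2$, the argument applies to both sides of $H$ and gives $|S|\ge2k+2$.

Now integrate $|S\cap D(p,u)|$ over all flags of $P$. By (1) and (2), the integral is at least $(k+1)(c-1)$. By Lemma 4, it is strictly less than $|S|$, because some point of $S$ is outside $\operatorname{conv}P$. Therefore $|S|\ge(k+1)(c-1)+1$.

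Finally, $|S|/c\ge k+1$ for $c=2$, and $|S|/c\ge k+1-k/c\ge1+2k/3$ for $c\ge3$. ∎

### 2.3 Sharpness

Let $P=\{(1,0),\dots,(c,0)\}$. We construct a set $S$ of the stated size with the following property:

> Every disk through two points of $P$, and every open half-plane whose boundary contains two points of $P$, contains at least $k+1$ points of $S$.

For $c=2$, put $k+1$ points on the line $x=3/2$ at heights in $(0,1/2)$, and another $k+1$ at heights in $(-1/2,0)$. Each disk or half-plane in question contains one of these two groups.

For $c\ge3$, put $k+1$ points in each open segment from $(j-1,0)$ to $(j,0)$, for $4\le j\le c$. Add the vertices of a small regular $(2k+3)$-gon centered at $o=(2,0)$. The total is
$$
(c-3)(k+1)+2k+3=(k+1)(c-1)+1.
$$

Seen from $o$, at least $k+1$ vertices of the polygon lie within angle $(k+1)\pi/(2k+3)<\pi/2$ of any given direction. This handles the half-planes. It also shows that, if the polygon is small enough, every disk of radius $1/4$ through $o$ contains at least $k+1$ of its vertices.

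Consider a disk through $(i,0)$ and $(j,0)$, where $i<j$. If $j\ge4$, it contains the open segment from $(j-1,0)$ to $(j,0)$. If $j\le3$, its closure contains $o$ and its radius is at least $1/2$, so it contains a disk of radius $1/4$ through $o$. This proves the property.

The disks and half-planes through two points $p,q$ are the sets
$$
\{x:\ (x-p)\cdot(x-q)\cos s<\det(q-p,x-p)\sin s\},\qquad s\in[-\pi/2,\pi/2].
$$
The inequality is strict and the parameter interval is compact. So the property survives a small perturbation of $V=P\cup S$ into general position. Then $DG_k(V)-S$ consists of $c$ isolated vertices. This completes the proof of Theorem 1. ∎

### 2.4 Consequences

**Corollary 5.** *Let $V$ be as in Theorem 1, with $n=|V|\ge3$.*

1. *Every independent set of $DG_k(V)$ has at most $(n+k)/(k+2)$ vertices.*
2. *If $n$ is even, then $DG_0(V)$ has a perfect matching.*
3. *$DG_1(V)$ has a 2-factor, that is, a spanning union of disjoint cycles.*

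*Proof.* For an independent set of size $c\ge2$, Theorem 1 gives $n-c\ge(k+1)(c-1)+1$. This proves the first statement. The second follows from 1-toughness and Tutte's theorem [12].

For the third we use a theorem of Enomoto [8]: a graph $G$ on $n\ge r+1$ vertices, with $rn$ even, has an $r$-factor if $|S|\ge rc-7r/8$ whenever $G-S$ has $c\ge2$ components. Theorem 1 with $k=1$ gives $|S|\ge2c-1$, so this applies with $r=2$. ∎

**Corollary 6.** *For every $d\ge3$, the graph of a $d$-polytope inscribed in a sphere is 1-tough.*

*Proof.* Suppose that deleting $S$ leaves $c\ge2$ components, and let $P$ be a set of representatives. The vertices of a polytope in a closed half-space induce a connected subgraph. So every closed spherical cap containing two points of $P$ meets $S$.

Project stereographically to $\mathbb R^{d-1}$ from a point $s\in S$. The closure of every ball $D(p,u)$ then contains a point of $S\setminus\{s\}$.

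The centers of the spheres through three given points lie in an affine subspace of codimension 2. Hence the flags for which $\partial D(p,u)$ contains a point of $S\setminus\{s\}$ form a null set. Now (1) and Lemma 4 give $c-1\le|S|-1$. ∎

## 3. Proof of Theorem 2

Each group of 15 points consists of one central triangle and four tiny, flat triangles. Each tiny triangle forces three blocking points close to it. We show that three further points cannot finish the job.

Chains of tangent disks appear in [4]. Configurations on two lines, perturbed into convex position, appear in [3].

### 3.1 A triangle needs three nearby points

**Lemma 7.** *Let $p_1p_2t$ be a triangle with angles $\alpha_1,\alpha_2\in(0,\pi/4)$ at $p_1,p_2$, and put $\eta=\frac12\min(\alpha_1,\alpha_2)$. If $Q$ blocks $\{p_1,p_2,t\}$, then $Q$ has at least three points within distance $2|p_1p_2|/\sin\eta$ of $t$.*

*Proof.* Every disk used below passes through two vertices, and its boundary meets the corresponding side at an angle in $[\eta,\pi-\eta]$. Its diameter is therefore at most $|p_1p_2|/\sin\eta$, so it lies in the stated neighborhood of $t$. Suppose that this neighborhood contains at most two points of $Q$.

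Let $D_0$ be the disk through $p_1,p_2$ whose boundary arc on the triangle's side of $p_1p_2$ meets that side at angle $\eta$. For $i=1,2$, define $D_i$ in the same way, using the side $p_it$ and the angle $\alpha_i-\eta$.

The disks $D_0$ and $D_i$ are externally tangent at $p_i$, so they are disjoint. One point of $Q$ lies in $D_0$. The other point, $f$, must therefore lie in $D_1\cap D_2$.

The tangent to $D_i$ at $t$ enters the triangle at angle $\alpha_i-\eta$ from $tp_i$. Since
$$
(\alpha_1-\eta)+(\alpha_2-\eta)<\pi/2<\angle p_1tp_2,
$$
the two tangent rays bound an open cone $K$ inside the angle at $t$. Each $D_i$ lies on the side of its tangent line away from $K$. Thus $f$ lies in the cone opposite to $K$, and the line $tf$ passes through $K$.

It follows that this line separates $p_1$ from $p_2$ and makes angles in $[\eta,\pi-\eta]$ with $tp_1$ and $tp_2$. Take the two disks tangent to it at $t$, one through $p_1$ and one through $p_2$. They are disjoint, and neither contains $f$. They require two more points of $Q$, a contradiction. ∎

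### 3.2 Chains

Write $e(\theta)=(\cos\theta,\sin\theta)$, and suppose $q-p$ has direction $e(\lambda)$. If $\cos(\theta-\lambda)>0$, there is a unique disk through $p$ and $q$ with inner normal $e(\theta)$ at $p$. It has
$$
\text{radius }\ \frac{|pq|}{2\cos(\theta-\lambda)}\qquad\text{and outer normal }\ e(2\lambda-\theta)\ \text{ at }q. \tag{3}
$$

A *chain along* $p_0,\dots,p_s$ is a sequence of $s$ disks in which the $i$-th passes through $p_{i-1}$ and $p_i$, and consecutive disks are externally tangent at their shared point.

The *directions* of the chain are the angles $\theta_0,\dots,\theta_s$ such that the $i$-th disk has inner normal $e(\theta_{i-1})$ at $p_{i-1}$ and outer normal $e(\theta_i)$ at $p_i$. By (3), $\theta_{i-1}+\theta_i=2\lambda_i$, where $\lambda_i$ is the angle of $p_i-p_{i-1}$. So a chain is determined by its points and any one of its directions, and it depends continuously on them.

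### 3.3 A seven-point skeleton

Let $\beta>0$ be small and put $h=\tan\beta$. Define
$$
A=(-1,0),\quad B=(1,0),\quad C=(0,h),\quad X^+=(6,0),\quad Y^+=(6-h\tan(1.7\beta),\,h).
$$
In this subsection, replacing a superscript $+$ by $-$ means reflecting in the $y$-axis.

Let $(U_1^+,O^+,U_2^+)$ be the chain along $B,X^+,Y^+,B$ with initial direction $-1.8\beta$. Its three chords have angles $0$, $\pi/2+1.7\beta$ and $\pi+\kappa$, where
$$
\kappa=\arctan\frac{h}{5-h\tan(1.7\beta)}=(0.2+o(1))\beta\qquad(\beta\to0).
$$
By (3), the chain exists and has directions
$$
-1.8\beta,\qquad 1.8\beta,\qquad \pi+1.6\beta,\qquad \pi-1.6\beta+2\kappa.
$$
The radius of $O^+$ is $|X^+Y^+|/(2\sin(0.1\beta))$, which tends to 5.

The inner normal of $U_i^+$ at $B$ is $e(-\gamma_i)$, where $\gamma_1=1.8\beta$ and $\gamma_2=1.6\beta-2\kappa=(1.2+o(1))\beta$. Thus, for small $\beta$,
$$
\beta<\gamma_1,\gamma_2<2\beta. \tag{4}
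$$

For $i=1,2$, let $(F_i^+,N_i^+)$ be the chain along $A,C,B$ for which $N_i^+$ is externally tangent to $U_i^+$ at $B$. Its chords have angles $\beta$ and $-\beta$, so its directions are
$$
4\beta-\gamma_i,\qquad \gamma_i-2\beta,\qquad -\gamma_i.
$$

As $\beta\to0$, each of these disks and their mirror images tends to a disk with a diameter on the $x$-axis:

| Column | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Disks | $O^-$ | $U_i^-$ | $N_i^-,\ F_i^+$ | $N_i^+,\ F_i^-$ | $U_i^+$ | $O^+$ |
| Limit diameter | $[-16,-6]$ | $[-6,-1]$ | $[-1,0]$ | $[0,1]$ | $[1,6]$ | $[6,16]$ |

**Lemma 8.** *For sufficiently small $\beta$, there is a disk $E$ through $A$ and $B$, centered on the negative $y$-axis, such that the following hold for all $i,j\in\{1,2\}$.*

* **(a)** *Disks whose column numbers differ by at least 2 have disjoint closures.*
* **(b)** *The inner normals of $U_j^-,F_i^+,E$ at $A$ positively span the plane. So do those of $U_i^+,F_j^-,E$ at $B$. In particular, each of these triples has empty intersection.*
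* **(c)** *The closures of $N_i^+,N_j^-,E$ have no common point.*
* **(d)** *Among $E$ and the disks in the table, only $U_1^\pm$ and $O^\pm$ contain $X^\pm$ in their closures, and only $U_2^\pm$ and $O^\pm$ contain $Y^\pm$ in their closures.*

*Proof.* Part (a) follows from the table.

For (c), the disk $N_j^-$ passes through $A$ and $C$ and has inner normal $e(\gamma_j)$ at $A$. By (3) and (4), it cuts from the $x$-axis a chord that starts at $A$ and has length
$$
\frac{\cos\gamma_j}{\cos\beta\,\cos(\gamma_j-\beta)}=1-\tan\beta\,\tan(\gamma_j-\beta)<1.
$$
Its center is above the axis. Hence every point of its closure with $y\le0$ has $x<0$. Symmetrically, every point of the closure of $N_i^+$ with $y\le0$ has $x>0$.

The intersection of the two closures is therefore a compact subset of $\{y>0\}$. Choose the center of $E$ so low that the closure of $E$ misses these four compact sets. This proves (c).

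For (b), the three inner normals at $A$ have angles
$$
4\beta-\gamma_i,\qquad \pi+\gamma_j,\qquad 2\pi-\varphi
$$
for some $\varphi\in(0,\pi/2)$. The cyclic gaps between them are
$$
\pi-(4\beta-\gamma_i-\gamma_j),\qquad \pi-\varphi-\gamma_j,\qquad \varphi+4\beta-\gamma_i.
$$
By (4), all three gaps lie in $(0,\pi)$ for small $\beta$. So the normals positively span the plane. A point $z$ in all three disks would make $z-A$ have positive inner product with each normal, which is impossible. The statement at $B$ is symmetric.

For (d), the points $X^+$ and $Y^+$ lie on $\partial O^+$. The closure of $O^+$ meets that of $U_1^+$ only at $X^+$, and that of $U_2^+$ only at $Y^+$. By (a), it misses the closures of all other disks in the table. The closure of $E$ meets $\{y\ge0\}$ only where $|x|\le1$. The other side is symmetric. ∎

Fix such a $\beta<1/10$ and such a disk $E$. Call $E$ and the disks in the table the *large disks*.

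### 3.4 The point set

Take $m$ horizontal translates of the skeleton, so far apart that large disks from different copies have disjoint closures. Let $\varepsilon>0$ be small. From now on, asymptotic notation refers to $\varepsilon\to0$ with all earlier choices fixed.

Construct $P$ in four steps.

1. In every copy, replace each of the four points $X^\pm,Y^\pm$, say $(x,y)$, by the triple $(x-\varepsilon^3,y)$, $(x,y)$, $(x+\varepsilon^3,y)$. Call such a triple a *needle*. There are now $15m$ points, all on the lines $y=0$ and $y=h$.
2. Move each lower point $(x,0)$ to $(x,\varepsilon x^2)$, and each upper point $(x,h)$ to $(x,h-\varepsilon x^2)$.
3. Move the middle point of each lower needle down by $\varepsilon^5$, and that of each upper needle up by $\varepsilon^5$.
4. Perturb all points by at most $\varepsilon^6$ to obtain general position.

**Convex position.** Consider the path through the lower points from left to right. After step 2, its slope increases at each interior vertex by $\varepsilon$ times the horizontal distance between that vertex's two neighbors. Except at the middle of a needle, this is at least a positive constant times $\varepsilon$. Steps 3 and 4 change slopes by only $O(\varepsilon^2)$. At the middle of a needle, the final increase in slope is $(2+o(1))\varepsilon^2$.

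So the lower path is strictly convex. Likewise the upper path is strictly concave. All their slopes are $O(\varepsilon)$, and their heights are $O(\varepsilon)$ and $h-O(\varepsilon)$ respectively. Hence every point is a vertex of $\operatorname{conv}P$.

**The perturbed disks.** Fix one copy, and keep the names $A,B,C$ for the moved points. Let $x_1,x_2,x_3$ and $y_1,y_2,y_3$ be the needles at $X^+$ and $Y^+$, numbered from left to right. Take the chain along
$$
B,\ x_1,\ x_2,\ x_3,\ y_3,\ y_2,\ y_1,\ B
$$
with initial direction $-1.8\beta$, and name its disks
$$
U_1^+,\ \Delta_1,\ \Delta_2,\ O^+,\ \Delta_3,\ \Delta_4,\ U_2^+.
$$

The two short sides of a needle have slopes $O(\varepsilon)$, and their directions differ by $O(\varepsilon^2)$. By (3), the directions of the chain at the two ends of a needle therefore differ by $O(\varepsilon^2)$. It follows that the chain exists for small $\varepsilon$, and that $U_1^+,O^+,U_2^+$ converge to the skeleton disks with the same names. The four *small disks* $\Delta_1,\dots,\Delta_4$ have diameter $O(\varepsilon^3)$.

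Define the chain on the left by the mirror-image rule. Define $F_i^\pm$ and $N_i^\pm$ by the same tangency conditions as before. Let $E$ be the disk through the moved points $A,B$ that has its former radius and its center below $AB$.

Every disk now passes through two points of $P$, and all prescribed tangencies hold exactly. The large disks converge to their skeleton versions. Parts (a)–(c) of Lemma 8 are open conditions, so they still hold for small $\varepsilon$. Large disks from different copies remain disjoint.

**Cells.** Around each skeleton point $X^\pm,Y^\pm$ of each copy, take a disk of a small fixed radius, called its *cell*. By Lemma 8(d), the radius can be chosen so that, for all small $\varepsilon$, the cells are pairwise disjoint and each cell meets only the two large disks that pass through the ends of its needle.

A needle is a triangle with longest side $(2+o(1))\varepsilon^3$ and acute angles $(1+o(1))\varepsilon^2$. The distance in Lemma 7 is therefore $O(\varepsilon)$. So, for small $\varepsilon$,
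$$
\text{every cell contains at least three points of any set that blocks }P. \tag{5}
$$
Each cell also contains the two small disks of its needle.

**Lemma 9.** *For small $\varepsilon$, the two small disks of a needle and the two large disks through its ends are pairwise disjoint.*

*Proof.* We treat $U_1^+,\Delta_1,\Delta_2,O^+$. The other needles are handled identically, up to reflections and replacing $1.8\beta$ by $1.6\beta$. Consecutive disks are externally tangent, so three pairs remain.

Put $\tau=1.8\beta$. Move $x_2$ to the origin and magnify by $\varepsilon^{-3}$. The tangent half-plane at $x_1$ that contains $U_1^+$ tends to
$$
\{z:\ (z+(1,0))\cdot e(\tau)<0\}.
$$
The disk $\Delta_2$ tends to the disk with radius $\rho=1/(2\cos\tau)$ and center $\rho\,e(-\tau)$. On the closure of that disk,
$$
(z+(1,0))\cdot e(\tau)\ \ge\ \cos\tau+\rho\cos2\tau-\rho=\frac{\cos2\tau}{\cos\tau}>0.
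$$
Hence $U_1^+\cap\Delta_2=\emptyset$ for small $\varepsilon$. Symmetrically, $\Delta_1\cap O^+=\emptyset$.

Return to the original scale. The disks $U_1^+$ and $O^+$ have bounded radii $r,r'$ and centers $x_1-r\,e(\theta)$ and $x_3+r'e(\theta')$, where $\theta\to\tau$ and $\theta'-\theta=O(\varepsilon^2)$. Projecting onto $e(\theta)$ shows that the distance between the centers is at least
$$
r+r'\cos(\theta'-\theta)+(x_3-x_1)\cdot e(\theta)\ \ge\ r+r'-O(\varepsilon^4)+\varepsilon^3\ >\ r+r'.
$$
So these two disks are disjoint as well. ∎

Fix $\varepsilon$ small enough for all the statements above.

### 3.5 Each copy needs sixteen points

Let $Q$ block $P$. The *region* of a copy is the union of its four cells and its large disks. Different copies have disjoint regions. It therefore suffices to show that each region contains at least 16 points of $Q$. Suppose that some region contains at most 15.

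By (5), we can choose three points of $Q$ in each of its four cells, including one point from each of the two small disks in that cell. Call these twelve points *local*. Call the other points of $Q$ in the region *free*. There are at most three free points.

By Lemma 9 and the choice of the cells, two of the local points in each cell lie in no large disk, and the third lies in at most one. No local point lies in $E$ or in any of the disks $F_i^\pm,N_i^\pm$.

The three disks $U_1^+,O^+,U_2^+$ meet only two cells. So one of them, call it $W^+$, contains no local point. Define $i$ by $W^+=U_i^+$, or put $i=1$ if $W^+=O^+$. Define $W^-$ and $j$ in the same way on the left. Since $Q$ blocks $P$, each of the disks
$$
W^+,\quad W^-,\quad F_i^+,\quad N_i^+,\quad F_j^-,\quad N_j^-,\quad E
$$
contains a free point.

Consider the four disks
$$
W^-,\quad F_i^+,\quad N_i^+,\quad W^+.
$$
The disk $N_i^+$ is externally tangent to both $F_i^+$ and $U_i^+$. Together with Lemma 8(a), this shows that the four disks are pairwise disjoint, except possibly for the pair $W^-,F_i^+$.

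There are at most three free points, so some free point $z^-$ lies in $W^-\cap F_i^+$. By Lemma 8(a), $W^-\ne O^-$, and hence $W^-=U_j^-$. Lemma 8(b) now gives $z^-\notin E$.

Symmetrically, some free point $z^+$ lies in $W^+\cap F_j^-$, and $z^+\notin E$. The points $z^+$ and $z^-$ are distinct because $W^+\cap W^-=\emptyset$.

Each of $N_i^+$ and $N_j^-$ is disjoint from $W^+\cup W^-$, so neither contains $z^+$ or $z^-$. There must therefore be a third free point, and it lies in $N_i^+\cap N_j^-$. By Lemma 8(c), it is not in $E$ either.

Thus $E$ contains no free point, a contradiction. Every region contains at least 16 points of $Q$, so $|Q|\ge16m$. ∎
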